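\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\m}{^{-1}}
\newcommand{\vhi}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\bu}{\bullet}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\mlt}{\operatorname{Mlt}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Classical and congruence solvability in Moufang loops]
{Classical and congruence solvability\\ in finite and infinite Moufang loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finitely generated classically solvable Moufang loop is congruence solvable. In particular, the two notions agree in all finite Moufang loops. They do not agree in general: we construct a Moufang loop of derived length two and exponent four that is not congruence solvable. This answers a question of Dr\'apal and Vojt\v echovsk\'y. We also show that every counterexample has an infinite elementary abelian $2$-section.
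\end{abstract}

\maketitle

\section{Introduction}

Solvability of groups can be carried over to loops in two ways. Consider a chain of subloops $Q=Q_0\ge Q_1\ge\cdots\ge Q_n=1$. The loop $Q$ is \emph{classically solvable} if the chain can be chosen so that each $Q_{i+1}$ is normal in $Q_i$ and each $Q_i/Q_{i+1}$ is a commutative group. It is \emph{congruence solvable} if the chain can be chosen so that each $Q_{i+1}$ is normal in $Q$ and each $Q_i/Q_{i+1}$ induces a congruence of $Q/Q_{i+1}$ that is abelian in the sense of commutator theory \cite{FM,svcom}. We call the least possible $n$ the \emph{derived length} of $Q$ in the first case and the \emph{congruence length} of $Q$ in the second. (The terms of a classical chain are often required to be normal in $Q$. All our results hold under either convention.)

For loops in general the second property is strictly stronger than the first. Dr\'apal and Vojt\v echovsk\'y asked in \cite{DV1} whether the two properties are equivalent for Moufang loops. They gave a positive answer for $6$-divisible loops and for loops of odd order in \cite{DV1}, and for finite $3$-divisible loops, that is, loops of order coprime to three, in \cite[Theorem 5.7]{DV2}.

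\bigskip

This paper settles the question. The answer is positive for all finite Moufang loops and, more generally, for all finitely generated ones. If a Moufang loop has $r\ge 1$ generators and derived length $d\ge1$, then its congruence length is at most
\begin{equation}\label{Eq:Bound}
    1+(d-1)\lceil\log_2(r+2)\rceil.
\end{equation}
The answer is also positive for Moufang loops that have no infinite elementary abelian $2$-section, where a \emph{section} is a factor of a subloop. In general the answer is negative, and there is a counterexample that is locally finite and $3$-divisible. Thus $3$-divisibility can be removed from \cite[Theorem 5.7]{DV2}, but finiteness cannot simply be dropped.

\bigskip

The argument runs as follows. Let $X$ be a normal subloop of a Moufang loop $Q$, let $X'$ be its derived subloop, and let $X=X^{[0]}\ge X^{[1]}\ge\cdots$ be the series obtained by iterating the congruence commutator of $Q$. We wish to know when $X^{[k]}\le X'$. In Section \ref{Sc:Comm} we use \cite[Theorem 2.2]{DV2} to describe the commutator by means of the operations $x\circ_u y=u\m(ux\cdot y)$, where $u\in Q$.

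In Section \ref{Sc:Ring} we show that on the commutative group $V=X/X'$ each $\circ_u$ differs from the addition by a biadditive mapping. These mappings generate a ring $\A$ of endomorphisms of $V$, and the image of $X^{[k]}$ in $V$ lies in $\A^{2^k-1}V$, cf.~Proposition \ref{Pr:Depth}. When $X$ is a commutative group and $u$ is a cube, the biadditive mapping is the one found by Dr\'apal and Vojt\v echovsk\'y in their work on abelian-by-cyclic Moufang loops \cite{DV3}. Here we need it for arbitrary $X$ and $u$, and we need to know how the mappings for different $u$ interact.

Section \ref{Sc:Nilp} establishes two nilpotence properties of $\A$. In Section \ref{Sc:Solv} we deduce that $X^{[k]}\le X'$ whenever $Q/X$ has $r\ge 1$ generators and $2^k\ge r+2$. The bound \eqref{Eq:Bound} follows by induction. The proofs rest on autotopisms and pseudoautomorphisms, and use no structure theory of finite loops.

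The counterexample is constructed in Section \ref{Sc:Example} from an associative ring of characteristic two. Its finite versions show that the condition $2^k\ge r+2$ is best possible for every $r\ge1$, and that for $d=2$ the bound \eqref{Eq:Bound} is exact up to an additive constant. We do not know whether \eqref{Eq:Bound} has the right order of magnitude when $d$ and $r$ both grow.

The principal results are Theorems \ref{Th:Local}, \ref{Th:Main} and \ref{Th:Counter}.

\section{Abelian congruences and commutators in Moufang loops}\label{Sc:Comm}

We refer to \cite{Bruck} for loops and to \cite{FM,svcom} for commutator theory. Juxtaposition takes precedence over the dot, so $ux\cdot y$ means $(ux)y$. Mappings are composed from right to left.

The translations $L_x(y)=xy$ and $R_x(y)=yx$ of a loop $Q$ generate the multiplication group $\mlt(Q)$. Its elements that fix $1$ are the \emph{inner mappings}, and a subloop is normal precisely when it is invariant under all of them. An \emph{autotopism} of $Q$ is a triple $(\alpha,\beta,\gamma)$ of permutations of $Q$ with $\alpha(x)\beta(y)=\gamma(xy)$ for all $x,y\in Q$. Autotopisms form a group, and each of them satisfies
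\begin{equation}\label{Eq:AtpLR}
    L_{\alpha(w)}\beta=\gamma L_w\quad\text{and}\quad R_{\beta(w)}\alpha=\gamma R_w\qquad(w\in Q).
\end{equation}

A loop is \emph{Moufang} if it satisfies one, and then each, of the identities
\begin{equation}\label{Eq:M}\tag{M}
    x(y\cdot xz)=(xy\cdot x)z,\qquad (zx\cdot y)x=z(x\cdot yx),\qquad xy\cdot zx=(x\cdot yz)x.
\end{equation}
We will use the following classical facts about a Moufang loop $Q$, cf.~\cite[Chapter VII]{Bruck}. Any two elements of $Q$ generate a group. With $M_x=L_xR_x$, the triples
\begin{equation}\label{Eq:Atps}
    (L_x,R_x,M_x),\qquad (M_x,L_x\m,L_x),\qquad (R_x\m,M_x,R_x)
\end{equation}
are autotopisms. Each inner mapping $\vhi$ is a pseudoautomorphism, which means that there is $c\in Q$ such that
\begin{equation}\label{Eq:Pseudo}
    c\vhi(x)\cdot\vhi(y)=c\vhi(xy)\qquad(x,y\in Q).
\end{equation}
It also satisfies
\begin{equation}\label{Eq:Semi}
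    \vhi(xyx)=\vhi(x)\vhi(y)\vhi(x)\quad\text{and}\quad\vhi(x\m)=\vhi(x)\m.
\end{equation}

The \emph{derived subloop} $Q'$ is the least normal subloop whose factor is a commutative group. Put $Q^{(0)}=Q$ and $Q^{(i+1)}=(Q^{(i)})'$. Since $S\le T$ implies $S'\le T'$, the derived length of $Q$ is the least $d$ with $Q^{(d)}=1$.

For $Y\unlhd Q$, the commutator $[Y,Y]_Q$ is the least normal subloop $Z\le Y$ of $Q$ such that $Y/Z$ induces an abelian congruence of $Q/Z$. It is monotone in $Y$, and $[Q,Q]_Q=Q'$. Put
\[
    Y^{[0]}=Y,\qquad Y^{[k+1]}=[Y^{[k]},Y^{[k]}]_Q.
\]
These subloops are normal in $Q$. The loop $Q$ is congruence solvable if and only if $Q^{[n]}=1$ for some $n$, and the least such $n$ is its congruence length. We will recognize abelian congruences by the following criterion.

\begin{thm}[{\cite[Theorem 2.2]{DV2}}]\label{Th:DV}
For a normal subloop $X$ of a Moufang loop $Q$, the induced congruence is abelian exactly when both of the following hold: all inner mappings of $Q$ act on $X$ as automorphisms, and $ux\cdot y=u\cdot yx$ whenever $u\in Q$ and $x,y\in X$.
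\end{thm}

The first condition was shown to be redundant for $3$-divisible $Q$ in \cite[Theorem 2.5]{DV2}. It is in fact always redundant. For elements $u,x,y$ of a Moufang loop put
\begin{equation}\label{Eq:Circ}
    x\circ_u y=u\m(ux\cdot y)=xu\m\cdot uy=(x\cdot yu\m)u.
\end{equation}
The three expressions agree by the first two identities of \eqref{Eq:M}. The operation $\circ_u$ is a familiar principal isotope of $Q$, with identity element $1$. Every normal subloop is closed under $\circ_u$.

\begin{cor}\label{Cr:Criterion}
A normal subloop $X$ of a Moufang loop $Q$ induces an abelian congruence of $Q$ if and only if $x\circ_uy=yx$ for all $u\in Q$ and $x,y\in X$.
\end{cor}
\begin{proof}
The condition is the second condition of Theorem \ref{Th:DV}. Suppose that it holds. The case $u=1$ shows that $X$ is commutative, so $ux\cdot y=u\cdot xy$ for all $u\in Q$ and $x,y\in X$. If $\vhi$ is an inner mapping and $x,y\in X$, then \eqref{Eq:Pseudo} becomes $c\cdot\vhi(x)\vhi(y)=c\vhi(xy)$. Hence $\vhi$ acts on $X$ as an automorphism.
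\end{proof}

\begin{lem}\label{Lm:Comm}
Let $Y$ be a normal subloop of a Moufang loop $Q$.
\begin{enumerate}
\item[(i)] If $u\in Q$ and $x,y\in Y$, then $(x\circ_uy)(yx)\m\in[Y,Y]_Q$.
\item[(ii)] Let $f$ be a mapping from $Y$ to a commutative group such that $f(x\circ_uy)=f(x)+f(y)$ for all $u\in Q$ and $x,y\in Y$. Then $f$ vanishes on $[Y,Y]_Q$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is Corollary \ref{Cr:Criterion} applied in $Q/[Y,Y]_Q$.

Call a mapping as in (ii) \emph{balanced}. Balanced mappings are homomorphisms, as the case $u=1$ shows. The elements of $Y$ on which all balanced mappings vanish therefore form a subloop $Z$.

Let $\vhi$ be an inner mapping, let $c$ be as in \eqref{Eq:Pseudo}, and put $v=c\vhi(u)$. Applying $L_c\vhi$ to $u(x\circ_uy)=ux\cdot y$ gives $v\vhi(x\circ_uy)=v\vhi(x)\cdot\vhi(y)$, that is, $\vhi(x\circ_uy)=\vhi(x)\circ_v\vhi(y)$. Thus $f\vhi$ is balanced whenever $f$ is, and so $Z\unlhd Q$. Every balanced mapping vanishes on $(x\circ_uy)(yx)\m$ for $x,y\in Y$. By Corollary \ref{Cr:Criterion}, $Y/Z$ induces an abelian congruence of $Q/Z$, and $[Y,Y]_Q\le Z$ follows.
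\end{proof}

\section{A ring of endomorphisms attached to a normal subloop}\label{Sc:Ring}

In this section and the next, $X$ is a normal subloop of a Moufang loop $Q$. We write the commutative group $V=X/X'$ additively and denote by $\ov x$ the image of $x\in X$ in $V$. We do not assume that $X'$ is normal in $Q$.

Call a permutation $\delta$ of $Q$ \emph{affine} if $\delta(X)=X$ and there is $\lambda(\delta)\in\aut(V)$ such that
\[
    \ov{\delta(x)}=\ov{\delta(1)}+\lambda(\delta)\ov x\qquad(x\in X).
\]
The affine permutations form a group, and $\lambda$ is a homomorphism from this group to $\aut(V)$.

Let $\N$ be the group of those autotopisms of $Q$ whose components map every coset of $X$ onto itself. It contains the triples \eqref{Eq:Atps} with $x\in X$. It is normalized by the triples \eqref{Eq:Atps} with $x\in Q$, because $\mlt(Q)$ permutes the cosets of $X$.

\begin{lem}\label{Lm:Affine}
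If $(\alpha,\beta,\gamma)\in\N$, then $\alpha$, $\beta$, $\gamma$ are affine and $\lambda(\alpha)=\lambda(\beta)=\lambda(\gamma)$.
\end{lem}
\begin{proof}
For $x,y\in X$ we have $\ov{\alpha(x)}+\ov{\beta(y)}=\ov{\gamma(xy)}$. Put $f(x)=\ov{\gamma(x)}-\ov{\gamma(1)}$. Setting one variable equal to $1$, we find that $f(x)=\ov{\alpha(x)}-\ov{\alpha(1)}=\ov{\beta(x)}-\ov{\beta(1)}$. Hence $f(xy)=f(x)+f(y)$, and $f$ induces an endomorphism of $V$. The endomorphism obtained in the same way from $(\alpha,\beta,\gamma)\m$ is its inverse.
\end{proof}

Let $\Gamma=\{\lambda(\alpha):(\alpha,\beta,\gamma)\in\N\}$, a subgroup of $\aut(V)$. By \eqref{Eq:Circ}, the left and right translations of $\circ_u$ are
\begin{equation}\label{Eq:Trans}
    L^u_x=L_u\m L_{ux}=R_uL_xR_u\m,\qquad R^u_x=L_u\m R_xL_u=R_{ux}R_u\m.
\end{equation}
If $x\in X$, then each of them is a component of an element of $\N$. To see this, conjugate $(L_x,R_x,M_x)$ by $(R_u\m,M_u,R_u)\m$ and by $(M_u,L_u\m,L_u)$, respectively.

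\begin{lem}\label{Lm:Product}
For every $u\in Q$ there is an additive mapping $e_u:V\to\End(V)$ such that
\begin{equation}\label{Eq:Product}
    \ov{x\circ_uy}=\ov x+\ov y+e_u(\ov x)\ov y\qquad(x,y\in X).
\end{equation}
For all $x\in X$ we have $e_u(\ov x)\ov x=0$ and $e_u(\ov x)^2=0$. The mappings $\lambda(L^u_x)=1+e_u(\ov x)$ and $\lambda(R^u_x)=1-e_u(\ov x)$ are mutually inverse elements of $\Gamma$. If $u\in X$ then $e_u=0$.
\end{lem}
\begin{proof}
Since $L^u_x$ and $R^u_y$ are affine,
\[
    \ov{x\circ_uy}-\ov x-\ov y=(\lambda(L^u_x)-1)\ov y=(\lambda(R^u_y)-1)\ov x.
\]
This element thus depends only on $\ov x$ and $\ov y$, and it is additive in each of them. That defines $e_u$ and gives $\lambda(L^u_x)=1+e_u(\ov x)$. As $u$ and $x$ generate a group, $x\circ_ux=x^2$, so $e_u(\ov x)\ov x=0$. Hence $e_u(\ov x)\ov y=-e_u(\ov y)\ov x$ and $\lambda(R^u_x)=1-e_u(\ov x)$. By \eqref{Eq:Trans} we have $(R^u_x)^2=R^u_{x^2}$. Therefore $(1-e_u(\ov x))^2=1-2e_u(\ov x)$, that is, $e_u(\ov x)^2=0$. If $u\in X$, then \eqref{Eq:Circ} is evaluated inside $X$ and has image $\ov x+\ov y$.
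\end{proof}

From now on we also write $e_u(x)$ for $e_u(\ov x)$. By Lemma \ref{Lm:Product}, the expression $e_u(x)e_u(y)z$ is alternating in $x,y,z\in V$. In particular,
\begin{equation}\label{Eq:Alt}
    e_u(x)e_u(y)=-e_u(y)e_u(x)\quad\text{and}\quad e_u\big(e_u(x)y\big)=e_u(y)e_u(x).
\end{equation}
The next lemma describes the dependence of $e_u$ on $u$. The inner mappings $\eta$ and $\theta$ that appear in it permute $X$, but they need not induce mappings of $V$.

\begin{lem}\label{Lm:uv}
For $u,v\in Q$ consider the inner mappings $\eta=L_{uv}\m L_uL_v$ and $\theta=L_u\m L_{uv}R_v\m$. Then
\begin{equation}\label{Eq:uv}
    1+e_{uv}(\eta x)=(1+e_u(\theta x))(1+e_v(x))\qquad(x\in X).
\end{equation}
In particular, $e_{u\m}(x)=-e_u(u\m xu)$ for all $x\in X$.
\end{lem}
\begin{proof}
The triple $(\alpha,\beta,\gamma)=(R_vL_xR_v\m,\,M_v\m R_xM_v,\,R_v\m M_xR_v)$ lies in $\N$. We have $\alpha=L^v_x$ and, by \eqref{Eq:M},
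\[
    \beta(u)=v\m(vuv\cdot x)v\m=uv\cdot xv\m=u\,\theta(x).
\]
The third identity of \eqref{Eq:M} says that $L_{uw}=M_uL_wR_u\m$ for all $w\in Q$. Using $uv\cdot\eta(x)=u\cdot vx$, then \eqref{Eq:AtpLR}, and then \eqref{Eq:Trans}, we get
\[
    L^{uv}_{\eta x}=L_{uv}\m L_{u\cdot vx}=R_uL_v\m L_{vx}R_u\m=R_u\alpha R_u\m=R_uR_{\beta(u)}\m\gamma=(R^u_{\theta x})\m\gamma.
\]
Apply $\lambda$ and note that $\lambda(\gamma)=\lambda(\alpha)=1+e_v(x)$. This proves \eqref{Eq:uv}. The last claim is the case $v=u\m$, since $e_1=0$.
\end{proof}

\begin{lem}\label{Lm:Conj}
Let $u\in Q$ and $e=e_u$.
\begin{enumerate}
\item[(i)] For all $x,y,z\in V$ we have $3e(x)e(y)=0$ and $e(x)e(y)e(z)=0$.
\item[(ii)] For every $\vhi\in\Gamma$ there is $w\in V$ such that $\vhi e(x)\vhi\m=e(\vhi x)(1+e(w))$ for all $x\in V$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(\alpha,\beta,\gamma)\in\N$, $\vhi=\lambda(\beta)$ and $x\in X$. Define $a,b,c\in X$ by $\alpha(u)=ua$, $\alpha(ux)=ub$ and $\beta(1)=c$. Only $b$ depends on $x$. By \eqref{Eq:AtpLR} and \eqref{Eq:Trans},
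\[
    \beta L^u_x\beta\m=L_{\alpha(u)}\m L_{\alpha(ux)}=(L^u_a)\m L^u_b,
\]
so $L^u_a\beta L^u_x=L^u_b\beta$. Put $s=\ov b-\ov a$. Applying $\lambda$ to the last equality, and evaluating it at $1$, we obtain respectively
\[
    (1+e(a))\vhi e(x)=e(s)\vhi\quad\text{and}\quad(1+e(a))\vhi\ov x=s+e(s)\ov c=(1-e(c))s.
\]
The second equation gives $s=(1+e(c))(1+e(a))\vhi\ov x$, and so $e(s)=e(\vhi\ov x)(1+e(a))(1+e(c))$ by \eqref{Eq:Alt}. The first equation gives $\vhi e(x)\vhi\m=(1-e(a))e(s)$. Since $e(a)$ anticommutes with $e(\vhi\ov x)$, we conclude that
\begin{equation}\label{Eq:Conj}
    \vhi e(x)\vhi\m=e(\vhi\ov x)(1+2e(a))(1+e(c)).
\end{equation}

For $(\alpha,\beta,\gamma)=(L_z,R_z,M_z)$ with $z\in X$ we have $\vhi=1$, $a=u\m zu$ and $c=z$. Multiplying \eqref{Eq:Conj} by $1-e(z)$ on the right, we get
\[
    e(x)e(z)=-2e(x)e(u\m zu)\qquad(x,z\in X).
\]
This also holds with $u\m$ in place of $u$. By the last claim of Lemma \ref{Lm:uv}, and after replacing $x$ with $uxu\m$, it then reads
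\[
    e(x)e(u\m zu)=-2e(x)e(z).
\]
Together the two formulas give $e(x)e(z)=4e(x)e(z)$, which is the first half of (i).

By \eqref{Eq:Alt}, the endomorphism $e(x)e(y)=e(e(y)x)$ both commutes and anticommutes with $e(z)$. Hence $e(x)e(y)e(z)$ is annihilated by $2$ as well as by $3$, and (i) is proved. Now (ii) follows from \eqref{Eq:Conj} with $w=2\ov a+\ov c$.
\end{proof}

Let $\A$ be the subring of $\End(V)$, not required to contain $1$, generated by all $e_u(x)$ with $u\in Q$ and $x\in V$. Products of additive subgroups, such as $\A^nV$, denote additive spans, and $\A^0V=V$. Let $W_k$ be the image of $X^{[k]}$ in $V$.

\begin{prop}\label{Pr:Depth}
For every $k\ge0$ we have $W_{k+1}\subseteq\sum_{u\in Q}e_u(W_k)W_k$ and $W_k\subseteq\A^{2^k-1}V$.
\end{prop}
\begin{proof}
By \eqref{Eq:Product}, Lemma \ref{Lm:Comm}(ii) applies to the natural mapping $X^{[k]}\to V/\sum_ue_u(W_k)W_k$. This gives the first inclusion.

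We claim that $e_u(\A^{n-1}V)\subseteq\A^n$ for all $n\ge1$. The case $n=1$ is clear. Suppose that $e_u(x)\in\A^n$, and let $\vhi=1+e_v(z)$. Lemma \ref{Lm:Conj}(ii) provides $w\in V$ such that
\[
    e_u\big(e_v(z)x\big)=e_u(\vhi x)-e_u(x)=(1+e_v(z))\,e_u(x)\,(1-e_v(z))(1-e_u(w))-e_u(x).
\]
The right-hand side lies in $\A^{n+1}$, and the claim follows by induction. Consequently, $W_k\subseteq\A^{n-1}V$ implies $W_{k+1}\subseteq\A^{2n-1}V$. Induction on $k$ gives the second inclusion.
\end{proof}

\section{Nilpotence properties of the ring}\label{Sc:Nilp}

We first show that the cube of $\A$ vanishes once $2$ is made invertible.

\begin{prop}\label{Pr:Odd}
The order of every element of $\A^3V$ is a power of two.
\end{prop}
\begin{proof}
Extend all endomorphisms of $V$ to $\widetilde V=\mathbb Z[\frac12]\otimes V$. We have to show that $\A^3\widetilde V=0$, and all calculations in this proof take place on $\widetilde V$. The variables $a,b,c,d,x,y,z$ range over $X$ and also stand for their images in $\widetilde V$. These images form an $\A$-invariant subgroup that spans $\widetilde V$ over $\mathbb Z[\frac12]$.

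For $u\in Q$ let $T_u$ be the $\mathbb Z[\frac12]$-span of all $e_u(x)e_u(y)z$, and let $T=\sum_{u\in Q}T_u$. It suffices to prove that $\A T=0$ and $\A^2\widetilde V\subseteq T$. Fix $u,v\in Q$, let $\eta$ and $\theta$ be as in Lemma \ref{Lm:uv}, and write
\[
    x\bu y=e_u(x)y,\qquad x*y=e_v(x)y.
\]

\emph{Step 1: consequences of \eqref{Eq:uv}.} We have $e_{uv}(\eta x)=e_u(\theta x)+e_v(x)+e_u(\theta x)e_v(x)$. By \eqref{Eq:Semi}, replacing $x$ with $x\m$ changes the sign of every term but the last. The last term therefore vanishes, and
\begin{equation}\label{Eq:Sum}
    e_{uv}(\eta x)=e_u(\theta x)+e_v(x).
\end{equation}
All three terms of \eqref{Eq:Sum} have square zero, so
\begin{equation}\label{Eq:Zero}
    e_u(\theta x)e_v(x)=0=e_v(x)e_u(\theta x).
\end{equation}
Substituting $xyx$ for $x$ and using \eqref{Eq:Semi}, we get $(2e_u(\theta x)+e_u(\theta y))(2e_v(x)+e_v(y))=0$. Hence
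\begin{equation}\label{Eq:Skew}
    e_u(\theta x)e_v(y)=-e_u(\theta y)e_v(x).
\end{equation}
Multiply \eqref{Eq:Skew} by $e_u(\theta x)$ on the right and use \eqref{Eq:Zero}. As $\theta$ permutes $X$, the result is
\begin{equation}\label{Eq:Sandwich}
    e_u(a)e_v(b)e_u(a)=0.
\end{equation}

\emph{Step 2: a derivation rule.} Let $\vhi_\pm=1\pm e_v(z)\in\Gamma$. By Lemma \ref{Lm:Conj}(ii) there are $w_\pm\in V$ such that
\begin{equation}\label{Eq:pm}
    \vhi_\pm(x\bu y)=\vhi_\pm x\bu\vhi_\pm y+\vhi_\pm x\bu(w_\pm\bu\vhi_\pm y).
\end{equation}
Subtracting one equation from the other and dividing by $2$ yields
\begin{equation}\label{Eq:Der}
    z*(x\bu y)\equiv(z*x)\bu y+x\bu(z*y)\pmod{T_u}.
\end{equation}
If $y$ is itself a $\bu$-product, then \eqref{Eq:Der} is an equality. Indeed, $\vhi_\pm y$ is then a sum of $\bu$-products by \eqref{Eq:pm}, so the last term of \eqref{Eq:pm} vanishes by Lemma \ref{Lm:Conj}(i).

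\emph{Step 3: $\A T=0$.} Put $G(a,b,c,d)=a\bu(b\bu(c*d))$. This is additive in each argument, alternating in $a,b$ and alternating in $c,d$. By Lemma \ref{Lm:Conj}(i) we have $3G=0$ and $a\bu T_u=0$. Thus \eqref{Eq:Der} gives
\begin{equation}\label{Eq:Middle}
    a\bu(b*(c\bu d))=-G(a,d,b,c)+G(a,c,b,d).
\end{equation}
For $c=a$ the left-hand side vanishes by \eqref{Eq:Sandwich}, and $G(a,a,b,d)=0$. Hence $G(a,d,b,a)=0$. It follows that $G$ changes sign under each of the transpositions $(1\,2)$, $(3\,4)$ and $(1\,4)$ of its arguments, and these generate $S_4$.

The expression $x\bu(y\bu z)$ is alternating, so $(b*a)\bu(c\bu d)=G(c,d,b,a)$. The equality case of \eqref{Eq:Der} and \eqref{Eq:Middle} now yield
\begin{align*}
    b*(a\bu(c\bu d))&=(b*a)\bu(c\bu d)+a\bu(b*(c\bu d))\\
    &=G(c,d,b,a)-G(a,d,b,c)+G(a,c,b,d)=-3G(a,b,c,d)=0.
\end{align*}
Thus $e_v(b)T_u=0$. Since $u$ and $v$ were arbitrary, $\A T=0$.

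\emph{Step 4: $\A^2\widetilde V\subseteq T$.} All congruences are now modulo $T$. Put
\[
    p_x=x*(y\bu z),\qquad p_y=y*(z\bu x),\qquad p_z=z*(x\bu y),
\]
and define $q_x$, $q_y$, $q_z$ in the same way with $*$ and $\bu$ interchanged. By \eqref{Eq:Der}, $p_z\equiv-q_x-q_y$. Interchanging $u$ and $v$ gives $q_z\equiv-p_x-p_y$, and both congruences persist under cyclic shifts of $x,y,z$. Hence $p_z\equiv(p_y+p_z)+(p_z+p_x)$, so $p_x+p_y+p_z\equiv0$ and $q_z\equiv p_z$. For $C(x,y,z)=x\bu(y*z)$ we have thus shown that
\begin{equation}\label{Eq:Jacobi}
    C(x,y,z)\equiv x*(y\bu z),\qquad C(x,y,z)+C(y,z,x)+C(z,x,y)\equiv0.
\end{equation}
Expanding $e_{uv}(\eta x)e_{uv}(\eta y)z\in T$ by means of \eqref{Eq:Sum}, we get $\theta x\bu(y*z)+x*(\theta y\bu z)\equiv0$. By \eqref{Eq:Jacobi} this says that $C(\theta x,y,z)\equiv-C(x,\theta y,z)$. Combining it with \eqref{Eq:Skew}, we obtain
\[
    C(y,z,\theta x)=-C(y,\theta x,z)\equiv C(\theta y,x,z)=-C(\theta x,y,z).
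\]
The second congruence of \eqref{Eq:Jacobi} for the triple $\theta x,y,z$ therefore reduces to $C(z,\theta x,y)\equiv0$. As $\theta$ permutes $X$, all values of $C$ lie in $T$. Since $u$ and $v$ were arbitrary, $\A^2\widetilde V\subseteq T$.
\end{proof}

For $u\in Q$ let $J_u$ be the ideal of $\A$ generated by $e_u(V)$. The next proof uses the pigeonhole argument familiar from Fitting's theorem.

\begin{prop}\label{Pr:Fitting}
Let $u_1,\dots,u_r\in Q$ and $J=J_{u_1}+\cdots+J_{u_r}$. Then $J^n=0$ for all $n\ge\max\{3,r+1\}$.
\end{prop}
\begin{proof}
Let $u\in Q$ and $\vhi\in\Gamma$. By Lemma \ref{Lm:Conj}, the endomorphism
\[
    e_u(x)\,\vhi\,e_u(y)=e_u(x)e_u(\vhi y)(1+e_u(w))\vhi
\]
is annihilated by $3$. Every element of $\A$ is an integral linear combination of elements of the group $\Gamma$, because $1+e_v(z)\in\Gamma$ for all $v$ and $z$. Hence $3J_u^2=0$.

In a product of $n\ge r+1$ ideals chosen from $J_{u_1},\dots,J_{u_r}$ some $J_{u_i}$ occurs twice, and the product is then contained in $J_{u_i}^2$. Thus $3J^nV=0$. Since also $J^nV\subseteq\A^3V$, Proposition \ref{Pr:Odd} forces $J^nV=0$.
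\end{proof}

\section{Solvability in finite and finitely generated Moufang loops}\label{Sc:Solv}

We can now compare the two kinds of derived series, first for a single normal subloop.

\begin{thm}\label{Th:Local}
Let $X$ be a normal subloop of a Moufang loop $Q$.
\begin{enumerate}
\item[(i)] If $Q/X$ is generated by $r\ge1$ elements and $2^k\ge r+2$, then $X^{[k]}\le X'$.
\item[(ii)] If $X/X'$ has no element of order two, then $X^{[2]}\le X'$.
\item[(iii)] If $X/X'$ has no infinite elementary abelian $2$-section, then $X^{[k]}\le X'$ for some $k$.
\end{enumerate}
\end{thm}
\begin{proof}
In the notation of Section \ref{Sc:Ring}, the inclusion $X^{[k]}\le X'$ means that $W_k=0$.

(i) Let $Q$ be generated by $X$ and $u_1,\dots,u_r$, and put $J=J_{u_1}+\cdots+J_{u_r}$. By Lemma \ref{Lm:uv}, the set $\{u\in Q:e_u(V)\subseteq J\}$ is closed under products and inverses, so it is a subloop. It contains every $u_i$, and it contains $X$ by Lemma \ref{Lm:Product}. It therefore equals $Q$, and $\A=J$. From $2^k\ge r+2\ge3$ we get $k\ge2$, so $2^k-1\ge\max\{3,r+1\}$. Propositions \ref{Pr:Depth} and \ref{Pr:Fitting} now give $W_k=0$.

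(ii) By Propositions \ref{Pr:Depth} and \ref{Pr:Odd}, the subgroup $W_2$ of $V$ is always a $2$-group.

(iii) The factor $W_2/2W_2$ is finite, so the $2$-group $W_2$ has a finite subgroup $B$ with $W_2=B+2W_2$. Then $W_2=B+2^nW_2$ for all $n$. Given $x,y\in W_2$, choose $n$ such that $2^n$ annihilates both $y$ and $B$. Write $x=b+2^nx'$ and $y=b'+2^ny'$ with $b,b'\in B$ and $x',y'\in W_2$. Then $e_u(x)y=e_u(b)y=e_u(b)b'$ for every $u\in Q$. By Proposition \ref{Pr:Depth}, $W_3$ is annihilated by $|B|$. Since $W_3/2W_3$ is finite and maps onto each $2^iW_3/2^{i+1}W_3$, the group $W_3$ is finite.

The subloop $X^{[3]}$ is closed under every $\circ_u$, so each $(x,y)\mapsto e_u(x)y$ restricts to a binary operation on $W_3$. There are only finitely many such restrictions. Let $u_1,\dots,u_r$ represent all of them, and put $J=J_{u_1}+\cdots+J_{u_r}$. By Proposition \ref{Pr:Depth}, $W_{k+1}\subseteq JW_k$ for all $k\ge3$, and $J$ is nilpotent by Proposition \ref{Pr:Fitting}.
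\end{proof}

\begin{thm}\label{Th:Main}
Let $Q$ be a classically solvable Moufang loop of derived length $d\ge1$.
\begin{enumerate}
\item[(i)] If $Q$ is generated by $r\ge1$ elements, then $Q$ is congruence solvable, of congruence length at most $1+(d-1)\lceil\log_2(r+2)\rceil$.
\item[(ii)] If every element of $Q$ has finite odd order, then $Q$ is congruence solvable, of congruence length at most $2d-1$.
\item[(iii)] If $Q$ has no infinite elementary abelian $2$-section, then $Q$ is congruence solvable.
\end{enumerate}
\end{thm}
\begin{proof}
We have $Q^{[1]}=Q^{(1)}$. Suppose that $Q^{[n]}\le Q^{(i)}$, and put $X=Q^{[n]}\unlhd Q$. In each of the three cases, the corresponding part of Theorem \ref{Th:Local} provides $k$ such that
\[
    Q^{[n+k]}=X^{[k]}\le X'\le Q^{(i+1)}.
\]
We may take $k=\lceil\log_2(r+2)\rceil$ in (i) and $k=2$ in (ii). After $d-1$ such steps we reach $Q^{(d)}=1$.
\end{proof}

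\begin{cor}\label{Cr:Finite}
A finite Moufang loop is classically solvable if and only if it is congruence solvable.
\end{cor}

\section{A classically solvable Moufang loop that is not congruence solvable}\label{Sc:Example}

By Theorem \ref{Th:Main}, a counterexample must be infinitely generated and must involve an infinite elementary abelian $2$-group. We build one from the following construction. For $|U|=2$ it is an instance of the abelian-by-cyclic construction of \cite{DV3}. In this section $[x,y]=xy-yx$ denotes the commutator in a ring, and $\ad x$ is the mapping $y\mapsto[x,y]$.

\begin{prop}\label{Pr:Construction}
Let $A$ be an associative ring with $2A=0$. Let $U$ be an additive subgroup of the center of $A$ such that $u^2=0$ for all $u\in U$. Then $U\times A$ is a Moufang loop under the multiplication
\begin{equation}\label{Eq:Mult}
    (u,x)(v,y)=\big(u+v,\ x+y+vx^2+u[x,y]+uv[x^2,y]\big).
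\end{equation}
\end{prop}
\begin{proof}
We will freely use the identities $(x+y)^2=x^2+y^2+[x,y]$ and $[x,[x,y]]=[x^2,y]$, which hold since $2A=0$. For $u\in U$ and $x\in A$ define mappings $q_u$ and $\alpha_{u,x}$ on $A$ by
\[
    q_u(y)=y+uy^2,\qquad\alpha_{u,x}(y)=x+y+u[x,y].
\]
We have $q_u(y)^2=y^2$, and hence $q_uq_v=q_{u+v}$. In particular, $q_u$ is a permutation. So is $\alpha_{u,x}$, because $(1+u\ad x)^2=1$. Formula \eqref{Eq:Mult} can be written as
\[
    (u,x)(v,y)=\big(u+v,\ \alpha_{u,q_v(x)}(y)\big)=\big(u+v,\ \alpha_{u,y}(q_v(x))\big).
\]
All translations are therefore bijective, and we have a loop with identity element $(0,0)$.

Fix $u,v\in U$, and put $t=u+v$ and $s(x,y)=y+t(x^2+[x,y])$. Note that $ut=vt=uv$. We claim that for all $x,y\in A$ and $w\in U$,
\begin{align}
    q_w(s(x,y))&=s(q_w(x),q_w(y)),\label{Eq:C1}\\
    \alpha_{u,q_t(x)}\,\alpha_{v,y}\,\alpha_{u,x}&=\alpha_{v,s(x,y)}.\label{Eq:C2}
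\end{align}
Since $s(x,y)^2=y^2+t([x^2,y]+[x,y^2])$, both sides of \eqref{Eq:C1} are equal to
\[
    s(x,y)+wy^2+wt([x^2,y]+[x,y^2]).
\]
Each side of \eqref{Eq:C2} is the sum of a constant and an additive mapping. The additive part of the left-hand side is
\begin{align*}
    (1+u\ad x+uv\ad x^2)(1+v\ad y)(1+u\ad x)&=1+v\ad y+uv\ad(x^2+[x,y])\\
    &=1+v\ad s(x,y).
\end{align*}
Its value at $0$ is
\begin{align*}
    \alpha_{u,q_t(x)}(x+y+v[x,y])&=y+tx^2+v[x,y]+\big[ux+uvx^2,\ x+y+v[x,y]\big]\\
    &=y+tx^2+t[x,y]+uv[x,[x,y]]+uv[x^2,y]=s(x,y).
\end{align*}
This proves \eqref{Eq:C2}.

Now let $a=(u,x)$, $b=(v,y)$ and $c=(w,z)$. Then $ab=(t,p)$, where $p=q_v(x)+y+u[q_v(x),y]$. We have $up^2=u(x^2+y^2+[q_v(x),y])$, so $q_u(p)=q_t(x)+q_u(y)$. As $q_t(x)$ commutes with $x$,
\[
    ab\cdot a=\big(v,\ q_u(p)+x+t[q_u(p),x]\big)=\big(v,\ s(x,q_u(y))\big).
\]
Put $x_1=q_w(x)$ and $y_1=q_{u+w}(y)$. By \eqref{Eq:C2} and then \eqref{Eq:C1},
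\begin{align*}
    a(b\cdot ac)&=\big(v+w,\ \alpha_{u,q_t(x_1)}\alpha_{v,y_1}\alpha_{u,x_1}(z)\big)=\big(v+w,\ \alpha_{v,s(x_1,y_1)}(z)\big)\\
    &=\big(v,\ s(x,q_u(y))\big)(w,z)=(ab\cdot a)c.
\end{align*}
This is the first identity of \eqref{Eq:M}.
\end{proof}

In this loop $(u,0)(v,y)=(u+v,y)$ and $(0,x)(0,y)=(0,x+y)$. It follows from \eqref{Eq:Mult} that
\begin{equation}\label{Eq:ExCirc}
    (0,x)\circ_{(u,0)}(0,y)=(0,\ x+y+u[x,y]).
\end{equation}

Let $n$ be a positive integer or $\infty$. Let $\Lambda$ be the commutative ring $\mathbb F_2[\xi_1,\xi_2,\dots]/(\xi_1^2,\xi_2^2,\dots)$ in $n$ variables. The square-free monomials form a basis of $\Lambda$. Let $A$ be the ring of $3\times3$ matrices over $\Lambda$, with matrix units $E_{ij}$ and with $\Lambda$ identified with the scalar matrices. Let $U$ be the $\mathbb F_2$-span of the variables. Then Proposition \ref{Pr:Construction} applies.

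Denote by $P_n$ the subloop of $U\times A$ generated by the elements $(\xi,0)$, where $\xi$ is a variable, together with the six elements $(0,E_{ij})$, $i\ne j$. Let $X_n=P_n\cap(0\times A)$ be the kernel of the projection of $P_n$ onto $U$. Both $X_n$ and $P_n/X_n\cong U$ are elementary abelian $2$-groups.

\begin{lem}\label{Lm:Long}
If $2^k<n+2$, then $X_n^{[k]}\ne1$, the commutators being formed in $P_n$.
\end{lem}
\begin{proof}
We show by induction on $k$ that $(0,\mu E_{ij})\in X_n^{[k]}$ whenever $i\ne j$ and $\mu$ is a square-free monomial of degree $2^k-1$. For $k=0$ this holds by the definition of $P_n$.

A square-free monomial of degree $2^{k+1}-1$ factors as $\mu=\xi\mu_1\mu_2$, where $\xi$ is a variable and $\mu_1$, $\mu_2$ have degree $2^k-1$. Let $\{i,j,l\}=\{1,2,3\}$. Then $\mu E_{ij}=\xi[\mu_1E_{il},\mu_2E_{lj}]$. By the induction hypothesis, \eqref{Eq:ExCirc} and Lemma \ref{Lm:Comm}(i), we get $(0,\mu E_{ij})\in X_n^{[k+1]}$.

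Finally, a square-free monomial of degree $2^k-1$ exists whenever $2^k-1\le n$.
\end{proof}

\begin{thm}\label{Th:Counter}
The Moufang loop $P_\infty$ is classically solvable of derived length two, but it is not congruence solvable. It is countable, locally finite, $3$-divisible and of exponent four.
\end{thm}
\begin{proof}
The series $P_\infty\ge X_\infty\ge1$ consists of normal subloops, and its factors are elementary abelian $2$-groups. By Lemma \ref{Lm:Long}, $P_\infty^{[k]}\ge X_\infty^{[k]}\ne1$ for every $k$. So $P_\infty$ is not congruence solvable. In particular it is not a commutative group, and its derived length is exactly two.

The loop $P_\infty$ is the union of its finite subloops $P_1\le P_2\le\cdots$. We have $(u,x)^2=(0,ux^2)$, so fourth powers are trivial, while $(\xi_1,E_{12}+E_{21})$ has a nontrivial square. Thus the exponent is four. Cubing coincides with inversion and is therefore surjective.
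\end{proof}

The finite loops $P_n$ show how far the estimates of Section \ref{Sc:Solv} are sharp.

\begin{cor}\label{Cr:Sharp}
\leavevmode
\begin{enumerate}
\item[(i)] For every $r\ge1$ there is a finite Moufang loop $Q$ with a normal subloop $X$ such that $Q/X$ has $r$ generators and such that $X^{[k]}\le X'$ holds if and only if $2^k\ge r+2$.
\item[(ii)] For $r\ge7$, the largest congruence length of an $r$-generated Moufang loop of derived length two is at least $\lceil\log_2(r-4)\rceil$ and at most $1+\lceil\log_2(r+2)\rceil$.
\end{enumerate}
\end{cor}
\begin{proof}
For (i), take $Q=P_r$ and $X=X_r$, note that $X'=1$, and combine Theorem \ref{Th:Local}(i) with Lemma \ref{Lm:Long}.

The upper bound in (ii) is Theorem \ref{Th:Main}(i). For the lower bound, consider $P_{r-6}$, which has $r$ generators and derived length two. If $P_{r-6}^{[k]}=1$ then $X_{r-6}^{[k]}=1$, and so $2^k\ge r-4$ by Lemma \ref{Lm:Long}.
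\end{proof}

\end{document}
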